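\documentclass[a4paper,reqno,11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{The 1-2-3 Theorem with Linearly Many Threes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph with $n$ vertices, $m$ edges, and no isolated edge has an edge-weighting from $\{1,2,3\}$ in which neighbors get distinct sums, only $O(n)$ edges have weight $3$, and the total weight is at most $\frac32m+O(n)$. This strengthens Keusch's solution of the 1-2-3 Conjecture. Complete graphs show that the order $n$ and the factor $\frac32$ are best possible.
\end{abstract}

\section{Introduction}\label{section:introduction}

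Consider a finite simple graph $G=(V,E)$ with $n$ vertices and $m$ edges. For a function $\omega:E\to\ZZ$, the \emph{weighted degree} $s_\omega(v)$ of a vertex $v$ is the sum of $\omega$ over the edges at $v$. We call $\omega$ \emph{vertex-coloring} if $s_\omega(u)\neq s_\omega(v)$ for every edge $uv$. The 1-2-3 Conjecture of Karo\'nski, {\L}uczak, and Thomason \cite{KLT} asserts that such a weighting with values in $\{1,2,3\}$ exists whenever $G$ has no isolated edge. The largest weight needed was bounded by $30$ in \cite{ADMRT} and later, among other improvements, by $16$ \cite{ADR}, by $5$ \cite{KKP}, and by $4$ \cite{Keusch4}, before Keusch proved the conjecture \cite{Keusch}.

Several related problems have been settled since. Deng and Qiu \cite{DQ} proved the 1-2 Conjecture of Przyby{\l}o and Wo\'zniak \cite{PW}, in which vertices and edges are both weighted from $\{1,2\}$. For the list version of the 1-2-3 Conjecture \cite{BGN,WZ}, Zhu had shown that lists of size five suffice \cite{Zhu}. Very recently, Wu and Yang reached the optimal size three by proving a conjecture of Saxton on permanents \cite{WY}, and Koutsoutis and Koutsoutis obtained extensions to hypergraphs \cite{KK}.

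These results determine how many weights must be available, but not how often the third one is needed. The weights $1$ and $2$ suffice for almost all graphs \cite{ADR}, although it is NP-complete to decide whether they suffice for a given graph \cite{DW}. Bensmail, Fioravantes, and Mc~Inerney \cite{BFM} examined the intuition that a few edges of weight $3$ should always be enough. They gave bounds for several classes of $3$-chromatic graphs and conjectured that $m/3$ such edges suffice in general. Bensmail, Fioravantes, and Nisse \cite{BFN} studied the least total weight of a vertex-coloring weighting with positive integers and conjectured that it is at most $2m$. The construction in \cite{Keusch} does not make the weight $3$ rare: on a complete graph it makes nearly all weighted degrees odd, which forces weight $3$ on a constant fraction of the edges.

We show that a bounded number of threes per vertex is enough on average, however dense or irregular the graph is. To our knowledge, not even a bound of $o(m)$ was known for general graphs whose average degree tends to infinity.

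\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph $G=(V,E)$ with $n$ vertices, $m$ edges, and no isolated edge has a vertex-coloring edge-weighting $\omega:E\to\{1,2,3\}$ with
$$|\{e\in E:\omega(e)=3\}|\le Cn\qquad\text{and}\qquad\sum_{e\in E}\omega(e)\le\tfrac32m+Cn.$$
\end{theorem}

The complete graph requires at least $(n-1)/4$ edges of weight $3$ and total weight at least $\frac32m$, so both bounds are optimal apart from the value of $C$. The theorem also confirms the conjectures of \cite{BFM} and \cite{BFN} for all graphs of average degree at least $6C$.

Section~\ref{section:mainideas} explains the approach and proves our main tool. Section~\ref{section:main} contains the proof of the theorem, and Section~\ref{section:remarks} gives the lower bounds and states what remains open.

\section{Main ideas and proof preparations}\label{section:mainideas}

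For a function $f$ and a finite set $X$, we write $f(X):=\sum_{v\in X}f(v)$. The set of all neighbors of vertices in $X$ is $N(X)$. All constants hidden in the $O$-notation are absolute.

Keusch \cite{Keusch} chooses an independent set $R$ such that the edges between $R$ and its complement form a connected graph. He makes the weighted degrees even on $R$ and odd elsewhere. Reserving half of all values for $R$ is what costs many threes. We therefore use parity only on a part of the graph that contains all vertices of small degree and has only $O(n)$ edges on which a conflict is possible.

On the rest of the graph, we select a bounded number of independent sets and move their weighted degrees into short reserved intervals, called windows. Every other vertex has to avoid the windows, but its range of possible weighted degrees meets only boundedly many of them. We will see that this costs $O(1)$ threes per vertex. The selected sets absorb the small errors that remain, since their weighted degrees may vary inside the windows. The two parts cannot be colored independently, and Lemma~\ref{lemma:weighting} below treats them together.

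We rely on two known results. The first is the list 1-2-3 theorem in its form with prescribed vertex weights, which we only need for the list $\{1,2,3\}$. It will be applied to a subgraph with $O(n)$ edges.

\begin{theorem}[\cite{WY}; see also Theorem~3.4 in \cite{KK}]\label{thm:offsets}
Let $H$ be a graph without isolated edges and let $p:V(H)\to\ZZ$. Then there is $\omega:E(H)\to\{1,2,3\}$ such that $p+s_\omega$ is a proper vertex coloring of $H$.
\end{theorem}

The second result lets us move weighted degrees into the windows.

\begin{lemma}[\cite{ADMRT}, in the form stated in \cite{Przybylo}]\label{lemma:degrees}
Let $H$ be a graph. For each vertex $v$, of degree $d(v)$, choose integers
$$a_v^-\in\left[\tfrac13d(v)-1,\tfrac12d(v)\right]\qquad\text{and}\qquad a_v^+\in\left[\tfrac12d(v)-1,\tfrac23d(v)\right].$$
Then $H$ has a spanning subgraph in which every vertex $v$ has degree $a_v^-$, $a_v^-+1$, $a_v^+$, or $a_v^++1$.
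\end{lemma}

\begin{definition}
Let $L\ge2$ be an integer. An \emph{$L$-window system} is a family of sets of $L$ consecutive integers, called \emph{windows}, whose first elements differ pairwise by at least $10L$. The \emph{block} of a window consists of the window and the $L$ integers directly before it. An integer is \emph{special} if it belongs to a block.
\end{definition}

The next lemma builds on the method of Deng and Qiu \cite{DQ}. From them we take the choice of color classes as independent sets of maximum weight, and the exchange argument showing that such a class can serve the vertices above it. The additional work lies in skipping forbidden values at the price of one expensive edge each, and in property~(iii), whose bound does not depend on the number of windows.

\begin{lemma}\label{lemma:weighting}
Fix an $L$-window system. Let $H$ be a graph whose vertex set is partitioned into $Y$ and $Z$, and let $b:V(H)\to\ZZ$. Then there are a proper vertex coloring $c:V(H)\to\ZZ$ and a function $x:E(H)\to\{0,1,2\}$ such that the \emph{deficit} $\delta(v):=c(v)-b(v)-s_x(v)$ has the following properties.
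\begin{enumerate}[(i)]
\item For $v\in Y$, the color $c(v)$ is odd and $0\le\delta(v)\le2$.
\item For $v\in Z$, the color $c(v)$ lies in no window and $0\le\delta(v)\le L+1$.
\item The set $\{v\in Z:\delta(v)>0\}$ can be partitioned into $10L$ independent sets.
\end{enumerate}
Moreover, put $h(v):=c(v)-b(v)$ for $v\in Y$, and for $v\in Z$ let $h(v)$ be the number of special integers $i$ with $b(v)\le i<c(v)$. Then
\begin{enumerate}
\item[(iv)] at most $h(V(H))+(L+1)|Z|$ edges have $x(e)=2$, and
\item[(v)] $x(E(H))\le\frac12|E(H)|+\frac12h(V(H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex $v$ we define a function $q_v:\ZZ\to\{0,1,2\}$ and a number $\lambda_v$. If $v\in Y$, let $q_v$ be $2$ on odd integers and $0$ on even integers, and put $\lambda_v:=2$. If $v\in Z$, let $q_v$ be $0$ on the windows, $2$ on the other special integers, and $1$ elsewhere, and put $\lambda_v:=L+1$. Every finite set $J$ of consecutive integers satisfies
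\begin{equation}\label{eq:interval}
q_v(J)\ge|J|+1-\lambda_v.
\end{equation}
This is clear for $v\in Y$. For $v\in Z$, a block contributes negatively to $q_v(J)-|J|$ only if it contains the first element of $J$, and then it contributes at least $-L$.

\medskip\noindent\emph{The coloring.}
We go through the integers $i\ge\min b$ in increasing order. The \emph{candidates} at level $i$ are the uncolored vertices $v$ with $b(v)\le i$ and $q_v(i)>0$. Put $\varphi_i(v):=i-b(v)$. Choose an independent set $I_i$ of candidates that maximizes $\varphi_i(I_i)$. As $\varphi_i\ge0$ on the candidates, we may take $I_i$ maximal under inclusion. Give color $i$ to the vertices of $I_i$, and let $U_i$ be the set of the other candidates.

Every vertex of $U_i$ has a neighbor of color $i$. So a vertex lies in only finitely many sets $U_i$ and is eventually colored. The coloring $c$ is proper and satisfies $c(v)\ge b(v)$ and $q_v(c(v))>0$, which gives the statements about colors in (i) and (ii). Note that $v\in U_i$ if and only if $b(v)\le i<c(v)$ and $q_v(i)>0$.

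Call a neighbor of $v$ \emph{upper} or \emph{lower} according to whether its color is larger or smaller than $c(v)$. Then $c(v)-b(v)$ is at most $h(v)$ plus the number of lower neighbors of $v$. Hence
\begin{equation}\label{eq:total}
\sum_{v\in V(H)}(c(v)-b(v))\le|E(H)|+h(V(H)).
\end{equation}

\medskip\noindent\emph{The construction of $x$.}
We start with $x=0$ and only ever increase its values. The deficit $\delta$ always refers to the current $x$. Let $x^+(v)$ and $x^-(v)$ be the current sums of $x$ over the edges from $v$ to its upper and lower neighbors, respectively.

We perform one round for each level, now in decreasing order. In round $i$, the vertices of $U_i$ take turns in order of non-increasing color. Each of them determines a \emph{request} $a(v)$, and all vertices outside $U_i$ have request $0$. In the turn of $v$, let $\rho(v)$ be the sum of the requests of its upper neighbors, and put
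\begin{equation}\label{eq:t}
t_i(v):=\min\big\{q_v(i),\ \delta(v),\ \max\{0,\varphi_i(v)-\rho(v)\}\big\}.
\end{equation}
Set $a(v):=t_i(v)$. As long as $v$ has a lower neighbor $u\in U_i$ with $\delta(u)>0$ and $x(uv)<a(v)$, increase $x(uv)$ by $1$ and decrease $a(v)$ by $1$. When no such neighbor remains, the turn ends. At that point $\delta(v)\ge a(v)$, and the later turns of the round change no edge at $v$.

After all turns, we \emph{serve} the requests. That is, we increase $x$ on edges between $U_i$ and $I_i$ such that every $v\in U_i$ gains exactly $a(v)$ and every $u\in I_i$ gains at most $\varphi_i(u)$. By Hall's theorem, this is possible if
$$a(X)\le\varphi_i(N(X)\cap I_i)$$
for every set $X\subseteq U_i$ of vertices with positive requests. To verify this, construct an independent set $S\subseteq X$ greedily in order of non-decreasing color. Every vertex of $X\setminus S$ is then an upper neighbor of a vertex of $S$. For $v\in S$, the request is positive, so \eqref{eq:t} gives $a(v)+\rho(v)\le\varphi_i(v)$. Therefore
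$$a(X)\le\sum_{v\in S}(a(v)+\rho(v))\le\varphi_i(S)\le\varphi_i(N(S)\cap I_i)\le\varphi_i(N(X)\cap I_i),$$
where the third inequality holds because $(I_i\setminus N(S))\cup S$ is an independent set of candidates.

No edge at a vertex $u\in I_i$ was changed before this service, so its deficit was $\varphi_i(u)$. It follows that all deficits stay non-negative and all values of $x$ stay at most $2$. We record two further facts about a vertex $v\in U_i$.
\begin{enumerate}[(a)]
\item Round $i$ increases $x^-(v)$ by exactly $t_i(v)$.
\item If $\delta(v)>0$ at the start of its turn, then at this moment $x(uv)\ge a(u)$ for every upper neighbor $u$. In particular, $\rho(v)\le x^+(v)$.
\end{enumerate}
Indeed, if (b) failed for $u$, then the turn of $u$ could not have ended.

\medskip\noindent\emph{The deficits.}
Let $v$ be a vertex whose deficit is positive after the last round. Let $i_0$ be the largest level with $v\in U_{i_0}$ and $t_{i_0}(v)<q_v(i_0)$, and put $i_0:=b(v)-1$ if there is none. Once all rounds $i>i_0$ are finished, (a) and \eqref{eq:interval} give
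$$x^-(v)\ge\sum_{i_0<i<c(v)}q_v(i)\ge c(v)-i_0-\lambda_v.$$
From then on, we thus have
\begin{equation}\label{eq:budget}
x^+(v)+\delta(v)\le i_0-b(v)+\lambda_v.
\end{equation}
If $i_0=b(v)-1$, this shows $\delta(v)<\lambda_v$. Otherwise, consider the start of the turn of $v$ in round $i_0$. The minimum in \eqref{eq:t} is not $q_v(i_0)$. It is not $\delta(v)$ either, since the deficit of $v$ never vanishes. By (b) and \eqref{eq:budget},
$$t_{i_0}(v)\ge\varphi_{i_0}(v)-x^+(v)\ge\delta(v)-\lambda_v.$$
Hence $\delta(v)\le\lambda_v$ from the end of round $i_0$ onward. This proves (i) and (ii).

We finish the construction with one more step. As long as there is an edge $uv$ inside $Z$ with $\delta(u),\delta(v)>0$ and $x(uv)<2$, we increase $x(uv)$ by $1$. This happens at most $(L+1)|Z|$ times and preserves (i), (ii), and \eqref{eq:budget}.

\medskip\noindent\emph{Properties (iii)--(v).}
Let $Z^+$ be the set of vertices of $Z$ whose final deficit is positive. For (iii), it suffices by greedy coloring to show that every $v\in Z^+$ has fewer than $10L$ upper neighbors in $Z^+$. Suppose that $X$ is a set of $10L$ such neighbors, and define $i_0$ for $v$ as above. In the end, all edges from $v$ to $X$ have value $2$. So \eqref{eq:budget} gives $i_0-b(v)\ge18L$. At the end of round $i_0$ we have $\delta(v)\le L+1$, and the deficit remains positive afterwards. Thus at least $9L$ of the edges from $v$ to $X$ already have value $2$ at that time.

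The integers $i_0-4L,\ldots,i_0-1$ are larger than $b(v)$ and meet at most one block, so at least $2L$ of them are not special. Let $i$ be one of these. Then $v\in U_i$, and in round $i$ every vertex of $X$ has request at most $1$. By (b) and \eqref{eq:budget}, in the turn of $v$ we have
$$\rho(v)\le x^+(v)-9L\le i_0-b(v)+1-8L<\varphi_i(v).$$
Hence $t_i(v)=1$. The deficit of $v$ therefore decreases by at least $2L>L+1$ after round $i_0$, a contradiction.

In round $i$, an edge can reach the value $2$ only at a moment when its endpoint $v$ of larger color has $a(v)=2$. This requires $q_v(i)=2$ and affects at most one edge for each pair $(v,i)$. Together with the final step, we obtain (iv). Finally, (v) follows from \eqref{eq:total}, because $s_x(v)\le c(v)-b(v)$ for all $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

Throughout this section, $G$ is a graph as in Theorem~\ref{thm:main}, and $\deg(v)$ denotes the degree in $G$. We first partition the vertices, then build a sparse subgraph for correcting parities, and then choose an initial weighting. After these three steps, we apply Lemma~\ref{lemma:weighting}. We make no attempt to optimize the constants and put
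$$K:=10^{12},\qquad L:=10K,\qquad k:=10L(L+1).$$
Let $D$ be the least power of two with $D\ge2560L(k+1)$.

We begin with the windows. An integer $z\ge D$ with $2^t\le z<2^{t+1}$ is a \emph{grid point} if it is divisible by $2^{t-8}$. The distance from a grid point $z$ to the next one lies between $D/256$ and $z/256$. For each grid point $z$ and each $j\in\{0,\ldots,k\}$, the $L$ consecutive integers starting at $z+10Lj$ form a window of \emph{type} $j$ with \emph{center} $z+10Lj+L/2$. As $10L(k+1)\le D/256$, this is an $L$-window system. For every $d\ge D$, it has the following properties.
\begin{enumerate}
\item[(W1)] Every real interval of length at least $d/60$ in $[d,3d]$ contains a center of each type.
\item[(W2)] The interval $[d,3d]$ contains at most $D$ special integers.
\end{enumerate}
For (W1), there is a grid point at most $3d/256$ after the left end of the interval, and its centers follow within another $d/256$. For (W2), the relevant grid points lie in $[d/2,8d]$. There are at most $5\cdot256$ of them, and each accounts for $2L(k+1)$ special integers.

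Put $d^*(v):=\max\{\deg(v),D\}$. Let $G'$ be the spanning subgraph of $G$ formed by the edges $uv$ with
$$\tfrac13d^*(v)\le d^*(u)\le3d^*(v).$$
If $d^*(u)>3d^*(v)$, then $\deg(u)>3\deg(v)$, so $u$ and $v$ have distinct weighted degrees under every weighting from $\{1,2,3\}$. We therefore only need to distinguish neighbors in $G'$. A similar separation by degrees is used in \cite{Przybylo}. \emph{From now on, neighbors, independent sets, and components refer to $G'$}, unless another graph is named. Weighted degrees are still taken in $G$.

We choose an independent set $R$ as in \cite{Keusch}. Order the vertices of each component such that every vertex but the first has an earlier neighbor, and put a vertex into $R$ if it has no earlier neighbor in $R$. Let $B:=V\setminus R$, and let $M$ be the spanning subgraph of $G'$ formed by its edges between $R$ and $B$. Every vertex of $B$ has a neighbor in $R$, and $M$ is connected on each component of $G'$.

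For a set $F\subseteq R$, the \emph{clusters} of $F$ are the vertex sets of the components of $M[F\cup N(F)]$. We will use parity on the clusters. The next lemma ensures that few clusters lie near any other vertex of $R$, so that their parity corrections do not accumulate there. Let $F_0$ be the set of all $r\in R$ such that $r$ or one of its neighbors has degree at most $D$.

\begin{lemma}\label{lemma:clusters}
There is a set $F$ with $F_0\subseteq F\subseteq R$ such that
\begin{enumerate}[(i)]
\item for every $r\in R\setminus F$, fewer than $K$ clusters are within distance $3$ of $r$ in $M$,
\item every component meeting $F\setminus F_0$ has more than two vertices, and
\item $\sum_{r\in F}d^*(r)^4=O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $F:=F_0$ and consider the potential
$$\Phi:=\sum_{Q}\max_{v\in Q}d^*(v)^4,$$
where $Q$ ranges over the clusters. Initially, the sum in (iii) is at most $(3D)^4n$, and $\Phi\le(9D)^4n$.

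Suppose that $r\in R\setminus F$ violates (i), and put $d:=d^*(r)$. Choose $K$ clusters within distance $3$ of $r$, and a shortest path in $M$ from $r$ to each of them. Each path ends in $N(F)$ and so has length $1$ or $3$. Add all vertices of $R$ on these paths to $F$. This increases the sum in (iii) by at most $(K+1)(9d)^4$.

The $K$ clusters, and possibly others, now merge into one cluster. It contains all new vertices of $F\cup N(F)$, and the remaining clusters are unchanged. Each of the $K$ clusters had a vertex with $d^*\ge d/27$, and each new vertex has $d^*\le27d$. The term of the merged cluster in $\Phi$ exceeds the largest term it replaces by at most $(27d)^4$. Hence $\Phi$ decreases by at least
$$(K-1)(d/27)^4-(27d)^4\ge d^4.$$
We repeat this step until (i) holds. Since $\Phi\ge0$, the sum in (iii) grows by at most $(K+1)9^4(9D)^4n$ in total. Property (ii) holds because each step takes place in a component with at least $K$ clusters.
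\end{proof}

Fix such a set $F$ and let $Y:=N(F)$. Every vertex of degree at most $D$ lies in $F\cup Y$. For $1\le j\le4$, at most $3^{j(j-1)/2}d^*(r)^j$ walks of length $j$ in $G'$ start at a given vertex $r$. So Lemma~\ref{lemma:clusters}~(iii) implies that
\begin{equation}\label{eq:near}
\text{only $O(n)$ edges of $G'$ have an endpoint within distance $3$ of $F$ in $G'$.}
\end{equation}

A \emph{sink} is a vertex of $R\setminus F$ without a neighbor in $Y$. A component is \emph{sparse} if it contains no sink. In a sparse component, every vertex of $R$ is within distance $2$ of $F$, and every vertex of $B$ is within distance $3$. By \eqref{eq:near}, the sparse components have $O(n)$ edges altogether. We postpone them and \emph{from now on restrict $R$, $B$, $F$, and $Y$ to the non-sparse components}.

Put $A_0:=R\setminus F$. For $j=1,\ldots,k$, let $A_j$ be an independent set of maximum size, possibly empty, in $B\setminus(Y\cup A_1\cup\dots\cup A_{j-1})$. Define
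$$A:=A_0\cup\dots\cup A_k\qquad\text{and}\qquad Z:=B\setminus(Y\cup A).$$
The sets $F,Y,A,Z$ partition the vertices of the non-sparse components. Every vertex of $A\cup Z$ has degree larger than $D$ and no neighbor in $F$. Let $A^Y$ be the set of vertices of $A$ with a neighbor in $Y$.

\begin{lemma}\label{lemma:network}
There is a subgraph $\Gamma$ of $G'$ with $O(n)$ edges such that
\begin{enumerate}[(i)]
\item every vertex of $F\cup Y\cup A^Y$ is connected to a sink in $\Gamma$,
\item every edge of $\Gamma$ joins $Y$ to $F\cup A$, or joins $A_0$ to $B\setminus Y$, and
\item every vertex of $A$ has degree at most $2K$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(v)$ be the distance in $M$ from $v$ to the nearest sink. For each cluster $Q$, choose $y\in Q$ with minimal $\pi(y)$. Then $y\in Y$, since a vertex of $F$ is not a sink and has all its neighbors in its own cluster. Take a shortest path in $M$ from $y$ to a sink. Its second vertex $r_1$ is not in $F$, by the choice of $y$, and is not a sink, being adjacent to $y$. So the path has at least four vertices, and we write its beginning as $y,r_1,v,r_2$. We define a path $P_Q$ as follows.
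\begin{itemize}
\item If $v\in Y$, let $P_Q:=(y,r_1,v)$.
\item If $v\notin Y$, then $r_2\in A_0$. If $r_2$ is a sink, let $P_Q:=(y,r_1,v,r_2)$.
\item In the remaining case, $r_2$ has a neighbor $y'\in Y$, and $\pi(y')\le\pi(r_2)+1=\pi(y)-2$. Let $P_Q:=(y,r_1,v,r_2,y')$.
\end{itemize}
Thus $P_Q$ ends at a sink or in a cluster with a smaller minimum of $\pi$.

Let $\Gamma$ consist of all edges of $G'$ between $F$ and $Y$, all paths $P_Q$, and one edge of $G'$ from each vertex of $A^Y$ to $Y$. By \eqref{eq:near}, it has $O(n)$ edges. Property (i) follows by induction on the minimum of $\pi$ on a cluster, and (ii) holds by construction.

If $a\in A_0$ lies on $P_Q$, then $Q$ is within distance $3$ of $a$ in $M$. If $a\in A\setminus A_0$, fix a neighbor $r\in R$ of $a$, which belongs to $A_0$. Whenever $a$ lies on $P_Q$, it is the third vertex, so $Q$ is within distance $3$ of $r$ in $M$. In both cases, $a$ lies on at most $K-1$ of the paths by Lemma~\ref{lemma:clusters}~(i). Its degree in $\Gamma$ is thus at most $2(K-1)+1$.
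\end{proof}

Next, we move the vertices of $A$ into their windows. At the same time, we deal with the sparse components on two vertices, to which Theorem~\ref{thm:offsets} does not apply. Let $m_A$ be the number of edges of $G$ with an endpoint in $A$.

\begin{lemma}\label{lemma:initial}
There is a weighting $\omega_0:E\to\{1,2,3\}$ with the following properties.
\begin{enumerate}[(i)]
\item The edges of $\Gamma$ have weight $2$. Every other edge of $G'$ has weight at most $2$, and has weight $1$ if it has no endpoint in $A$.
\item For $a\in A_j$, either $s_{\omega_0}(a)$ or $s_{\omega_0}(a)-1$ is the center of a window of type $j$.
\item If $\{u,v\}$ is the vertex set of a sparse component with two vertices, then $s_{\omega_0}(u)\neq s_{\omega_0}(v)$.
\item Only $O(n)$ edges have weight $3$, and $\omega_0(E)\le m+\frac12m_A+O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $\{u,v\}$ as in (iii) a \emph{pair}, and name its vertices such that $\deg(u)\le\deg(v)$. The vertex of a pair that was originally put into $R$ was also put into $F$, as it would otherwise be a sink. By Lemma~\ref{lemma:clusters}~(ii), it lies in $F_0$. Hence $d^*(u),d^*(v)\le3D$. Every other edge of $G$ at $u$ or $v$ lies outside $G'$, so it leads to a vertex with $d^*>3D$, which belongs to no pair. There are at most $3Dn$ such edges.

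Give weight $2$ to the edges of $\Gamma$ and, for each pair, to all edges at $v$ except $uv$. Give weight $1$ to all other edges.

For each pair with $\deg(u)=\deg(v)$, both degrees are at least $2$, because $G$ has no isolated edge. Choose edges $uu'$ and $vv'$ of $G$ different from $uv$. Form an auxiliary multigraph, possibly with loops, with one edge $u'v'$ for each such pair. Orient it such that in-degree and out-degree differ by at most $1$ at every vertex. If $u'v'$ points to $u'$, we \emph{freeze} $uu'$ at weight $1$. Otherwise, we raise $vv'$ to weight $3$ and freeze it. Each $a\in A$ is incident to at most $(\deg(a)+1)/2$ frozen edges.

In the remainder, we only add $1$ to some unfrozen edges. For each pair, this leaves
$$s_{\omega_0}(v)-s_{\omega_0}(u)\ge2(\deg(v)-1)-2(\deg(u)-1)\ge0.$$
The second inequality is strict if the degrees differ. Otherwise, the frozen edge makes the first one strict. So (iii) will hold.

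Let $P$ be the spanning subgraph of $G$ formed by the unfrozen edges outside $\Gamma$ with an endpoint in $A$. For $a\in A$, we have
$$\deg_P(a)\ge\tfrac12\deg(a)-2K-1\ge\tfrac13\deg(a).$$
Apply Lemma~\ref{lemma:degrees} to $P$ with both integers equal to $\lfloor\deg_P(v)/2\rfloor$ at every vertex $v$. We obtain a spanning subgraph $P'$ with at most $\frac12(m_A+n)$ edges and with $\deg_{P'}(a)\ge\deg(a)/10$ for all $a\in A$.

For $a\in A_j$, let $\sigma$ be its current weighted degree and put $d':=\deg_{P'}(a)$. The intervals
$$[\sigma+d'/3,\ \sigma+d'/2]\qquad\text{and}\qquad[\sigma+d'/2,\ \sigma+2d'/3]$$
have length at least $\deg(a)/60$. They lie in $[\deg(a),3\deg(a)]$, since the edges of $P'$ have weight at most $2$. By (W1), each contains a center of type $j$. Subtracting $\sigma$ from these centers gives two admissible integers for applying Lemma~\ref{lemma:degrees} to $P'$. At vertices $v\notin A$, take $\lfloor\deg_{P'}(v)/2\rfloor$ for both integers. Now add $1$ to each edge of the resulting subgraph of $P'$. This gives (ii), and (i) and (iv) follow from the construction.
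\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start from $\omega_0$ and modify it in four steps.

\medskip\noindent\emph{Step 1: Coloring $Y\cup Z$.}
Let $H:=G'[Y\cup Z]$. By Lemma~\ref{lemma:network}~(ii) and Lemma~\ref{lemma:initial}~(i), the edges of $H$ lie outside $\Gamma$ and have weight $1$. Apply Lemma~\ref{lemma:weighting} to $H$ with
$$b(v):=\begin{cases}s_{\omega_0}(v)-1,&\text{if }v\in Y,\\ s_{\omega_0}(v),&\text{if }v\in Z,\end{cases}$$
and add the resulting function $x$ to the weights on $H$. Now each $v\in Z$ has weighted degree $c(v)-\delta(v)$. Each $v\in Y$ has weighted degree $c(v)-\alpha(v)$, where $\alpha(v):=\delta(v)-1\in\{-1,0,1\}$.

\medskip\noindent\emph{Step 2: Removing the deficits on $Z$.}
For each of the $10L$ independent sets from Lemma~\ref{lemma:weighting}~(iii) and each $t\in\{1,\ldots,L+1\}$, take its subset of vertices with $\delta(v)\ge t$. This gives independent sets $Z_1,\ldots,Z_k$ such that every $v\in Z$ lies in exactly $\delta(v)$ of them.

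For $X\subseteq Z_j$, the set $(A_j\setminus N(X))\cup X$ is independent and was available when $A_j$ was chosen. Hence $|N(X)\cap A_j|\ge|X|$. By Hall's theorem, $G'$ has a matching of $Z_j$ into $A_j$. These $k$ matchings are edge-disjoint. Their edges lie outside $\Gamma$ by Lemma~\ref{lemma:network}~(ii), and have weight at most $2$. Add $1$ to all of them. Then every $v\in Z$ has weighted degree $c(v)$, every vertex of $A$ has gained at most $1$, and no other weighted degree has changed. Put $\alpha(v):=0$ for $v\in Z$.

\medskip\noindent\emph{Step 3: Correcting the parities.}
This step adapts the parity argument of \cite{Keusch}. Let $T$ consist of the vertices of $Y$ with $\alpha(v)\neq0$ and the vertices of $F\cup A^Y$ whose current weighted degree is odd. For each vertex of $T$, choose a path in $\Gamma$ to a sink, and let $J$ be the symmetric difference of the edge sets of these paths. A vertex that is not a sink has odd degree in $J$ if and only if it belongs to $T$.

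All edges of $J$ still have weight $2$, and we change each of them by $+1$ or $-1$. For $v\in Y\cup Z$, the degree of $v$ in $J$ has the same parity as $\alpha(v)$, and $|\alpha(v)|\le1$. So we can choose the changes at $v$ with sum $\alpha(v)$. These choices do not interfere, because no edge of $\Gamma$ has both endpoints in $Y\cup Z$. On the remaining edges of $J$, the sign is arbitrary. We have now achieved the following.
\begin{itemize}
\item Every $v\in Y\cup Z$ has weighted degree $c(v)$.
\item Every vertex of $F\cup A^Y$ has even weighted degree.
\item The weighted degree of every $a\in A_j$ differs by at most $2K+2<L/2$ from a center of type $j$, so it lies in a window of type $j$.
\end{itemize}
Consider an edge of $G'$ in a non-sparse component. If it lies inside $Y\cup Z$, its endpoints are distinguished by $c$. If it joins $Y$ to $F\cup A$, they are distinguished by parity. If it joins $Z$ to $A$, exactly one of the two weighted degrees lies in a window. If it lies inside $A$, the two weighted degrees lie in windows of different types, since each $A_j$ is independent. These are all possibilities, as $N(F)=Y$.

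\medskip\noindent\emph{Step 4: The sparse components.}
Steps 1--3 changed no edge incident to a sparse component. So those with two vertices have no conflict, by Lemma~\ref{lemma:initial}~(iii). To each sparse component with at least three vertices, we apply Theorem~\ref{thm:offsets}, where $p(v)$ is the total weight of the edges at $v$ outside $G'$. We replace the weights on the edges of the component accordingly. No weighted degree outside the component changes. The resulting weighting $\omega:E\to\{1,2,3\}$ distinguishes all neighbors in $G'$ and is therefore vertex-coloring on $G$.

\medskip
It remains to count. For $v\in Y$, we have $h(v)=s_x(v)+\delta(v)\le2\deg_H(v)+2$, so $h(Y)=O(n)$ by \eqref{eq:near}. For $v\in Z$, we have
$$D<\deg(v)\le b(v)\le c(v)=s_\omega(v)\le3\deg(v),$$
so $h(v)\le D$ by (W2). Thus $h(V(H))=O(n)$. By Lemma~\ref{lemma:weighting}~(iv) and (v), Step~1 creates $O(n)$ edges of weight $3$ and adds at most $\frac12|E(H)|+O(n)$ to the total weight. Steps 2--4 change only $O(n)$ edges. Together with Lemma~\ref{lemma:initial}~(iv), this shows that $\omega$ has $O(n)$ edges of weight $3$. Finally, no edge of $H$ has an endpoint in $A$, so
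\[\omega(E)\le m+\tfrac12m_A+\tfrac12|E(H)|+O(n)\le\tfrac32m+O(n).\qedhere\]
\end{proof}

\section{Concluding remarks}\label{section:remarks}

The sharpness of Theorem~\ref{thm:main} follows from a standard count, which we include for completeness. Let $n\ge3$ and let $\omega$ be a vertex-coloring weighting of $K_n$ from $\{1,2,3\}$ with $t$ edges of weight $3$. The weighted degrees are distinct integers of size at least $n-1$. Their sum is thus at least $3\binom n2$, which gives $\omega(E)\ge\frac32m$. Next, put $\ell:=\lfloor n/2\rfloor$, and let $S$ and $T$ consist of the $\ell$ vertices of smallest and largest weighted degree, respectively. Then $s_\omega(T)-s_\omega(S)\ge\ell(n-\ell)$. This difference is unchanged if we subtract $1$ from all weights, and the edges between $S$ and $T$ cancel in it. Hence
$$\ell(n-\ell)\le2\binom\ell2+\ell(n-2\ell)+2t=\ell(n-\ell-1)+2t,$$
so $t\ge\ell/2\ge(n-1)/4$. Disjoint unions of complete graphs show that linearly many threes are needed for every integer average degree $d\ge2$.

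Our constant $C$ is very large, and the theorem does not settle the conjectured bound of $m/3$ threes \cite{BFM} for graphs of small average degree. Since we use Theorem~\ref{thm:offsets} on the sparse components, the argument is also not an independent proof of the 1-2-3 Conjecture.

Finally, we ask whether the edges of weight $3$ can always be chosen to form a matching. This would give at most $n/2$ threes. It would also contain the 1-2 theorem of \cite{DQ}: lower each $3$ to $2$, give weight $2$ to the matched vertices, and give weight $1$ to all others. Our proof controls the number of threes at a vertex only on average, and we do not know whether it can be bounded by an absolute constant at every vertex.

\end{document}
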